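\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}\def\cA{{\mathcal A}}\def\cT{{\mathcal T}}
\def\one{{\mathbf 1}}\def\f{\varphi}\def\Sym{{\rm Sym}}\def\dlog{{\rm dlog}\,}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\stm}[2]{\par\medskip{\bf #1} {\it #2}\par}
\newcommand{\pf}[1][Proof]{\par{\bf #1.} }
\newcommand{\fin}{\hfill$\square$\par}
\begin{document}

\title{\bf On a theorem of Artin for complex braid groups and their profinite completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $W$ be a finite complex reflection group, possibly reducible, let $B$ be its braid group, and let $P$ be its pure braid group. We determine all $W$ for which the closure of $P$ is characteristic in the profinite completion of $B$, and all $W$ for which $P$ is characteristic in $B$. The first property implies the second. It holds for every finite Coxeter group, which strengthens the theorem of Franco and Paris on coloured Artin groups.
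\end{abstract}

{\bf AMS Subject Classification:} Primary 20F36. Secondary 20F55, 20E18.

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$. A {\it reflection} is an element of finite order of $GL(V)$ whose fixed space is a hyperplane, and a {\it reflection group} is a finite group $W$ generated by reflections. We assume that $W$ fixes no nonzero vector, and we call $n$ its {\it rank}. Such a group is a direct product of irreducible ones, its {\it factors}. These are the groups $G(de,e,n)$ and $G_4,\dots,G_{37}$ of Shephard and Todd \cite{ShTo}. For the real ones we keep the Coxeter names, so that $B_n=G(2,1,n)$ and $D_n=G(2,2,n)$.

Let $\cA$ be the set of reflecting hyperplanes, and let $M$ be the complement of their union. The {\it braid group} of $W$ is $B=\pi_1(M/W)$, and the {\it pure braid group} is $P=\pi_1(M)$, the kernel of the natural epimorphism $\mu:B\to W$. If $W$ is a finite Coxeter group, then $B$ is the associated Artin group of spherical type and $P$ is the coloured Artin group \cite{Bri}. We call $W$ {\it transitive} if it has a single orbit on $\cA$.

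We write $\wh G$ for the profinite completion of a group $G$. Homomorphisms between profinite groups are understood to be continuous. The group $\wh P$ is the kernel of $\mu:\wh B\to W$, and every automorphism of $B$ extends to $\wh B$. So, if $\wh P$ is characteristic in $\wh B$, then $P$ is characteristic in $B$. In general $\wh B$ has many more automorphisms than $B$, for instance those coming from the absolute Galois group of $\Q$ (see \cite{Mar}).

Artin \cite{Art} showed that $P$ is characteristic in $B$ when $W$ is a symmetric group. Cohen and Paris \cite{CoPa} extended this to the irreducible finite Coxeter groups, and Franco and Paris \cite{FrPa} to all finite Coxeter groups. Both papers list the relevant homomorphisms $B\to W$, partly by computer. The automorphisms of $B$ are described in \cite{DyGr} for type $A_n$, in \cite{ChCr} for type $B_n$, and in \cite{Sor,CaPa,PaSo} for type $D_n$. Callegaro and Marin \cite{CaMa} proved that $B$ determines $W$ among the transitive groups whose reflections have order 2. On the profinite side, Minamide and Nakamura \cite{MiNa} determined the automorphisms of $\wh B$ in type $A_n$, and finite quotients of spherical Artin groups are studied in \cite{HNRSV}.

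Our purpose is to settle both the discrete and the profinite question for all reflection groups. Call $W$ {\it admissible} if it satisfies one of the following conditions.
\begin{itemize}
\item[(a)] There is $d\ge3$ such that every factor of $W$ is cyclic of order $d$, or is $G_{25}$ (if $d=3$), or is $G_8$ (if $d=4$).
\item[(b)] Every factor of $W$ is a Coxeter group, $G_{24}$, $G_{33}$, a group $G(e,e,n)$ with $\gcd(e,n)\le2$, or a group $G(2e,e,n)$ with $n\ge3$ and $\gcd(e,n)=1$. Moreover, two factors of the last kind ($e=1$ included) that have the same $n$ have the same $e$.
\end{itemize}
We prove that {\it $\wh P$ is characteristic in $\wh B$ if and only if $W$ is admissible} (Theorem 6.1). All finite Coxeter groups are admissible. We also prove that {\it $P$ is characteristic in $B$ if and only if $W$ is admissible, or transitive, or belongs to an explicit family of products with one factor $G_4$ or $G_{12}$} (Theorem 6.2). We do not determine the automorphism groups themselves.

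The main step is geometric. An automorphism of $\wh B$ pulls $\wh P$ back to a subgroup, which defines a finite covering of $M/W$. We construct a map from this covering to the complement of a reflection arrangement, and we study it near the discriminant. From the lists of \cite{CoPa,FrPa} we use only the entry for $F_4$.

Section 2 contains preliminaries and a rigidity property of arrangements of rank 3. In Section 3 we cut an automorphism of $\wh B$ into homomorphisms between factors, which we call blocks. Blocks are studied in Sections 4 and 5, and the two classifications are proved in Section 6.

\section{Reflection arrangements}

In this section $W$ is irreducible. For $H\in\cA$, let $e_H$ be the order of the pointwise stabilizer of $H$, and let $s_H$ be its generator of determinant $\exp(2i\pi/e_H)$. A {\it braid reflection} about $H$ is a positive meridian in $B$ around the image of $H$ in $V/W$. Let $(\delta_H)$ be the standard basis of $\Z^\cA$, let $(\delta_H^*)$ be the dual basis, and put $\one=\sum\delta_H$. The following facts are in \cite{BMR,Bes,DMM}. Numerical data on particular groups are taken from the tables of \cite{BMR} and \cite{OrTe}.

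\stm{Proposition 2.1.}{
\begin{enumerate}
\item $M$ is aspherical.
\item The braid reflections generate $B$. They form one conjugacy class for each orbit of $W$ on $\cA$, and these classes are a basis of $B^{ab}$.
\item $P$ is generated by the $\sigma^{e_H}$, where $\sigma$ is a braid reflection about $H$. We have $P^{ab}=\Z^\cA$, where $\delta_H$ is the class of a meridian of $H$.
\item $Z(B)$ is infinite cyclic. It has a generator $z$ such that $\mu(z)$ generates $Z(W)$ and $z^{|Z(W)|}$ has class $\one$ in $P^{ab}$.
\end{enumerate}}

Put $\ov B=B/Z(B)$, $\ov W=W/Z(W)$, $\ov M=M/\C^*$, and $\ov P=\pi_1(\ov M)$. The kernel of $B\to\ov W$ is $P^+=P\cdot Z(B)\simeq\ov P\times\Z$, and $H_1(\ov P)=\Z^\cA/\Z\one$.

The coordinate of $z$ in $B^{ab}$ on the orbit $O$ of $H$ is $e_H|O|/|Z(W)|$. Let $\ell=\ell(W)$ be the gcd of these coordinates. The torsion subgroup of $\ov B^{ab}$ is cyclic of order $\ell$, generated by $z/\ell$. If $W$ is transitive and $n\ge2$, then $\ell>2$. Indeed, $|Z(W)|$ divides the degrees $d_i$ of $W$, and $e_H|\cA|=|\cA|+\sum(d_i-1)>2|Z(W)|$.

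If $n=2$, then $\ov B$ is the fundamental group of the orbifold $\ov M/\ov W$, a sphere with three special points, each of which is a puncture or a cone point. If moreover $W$ is transitive, then $\ov B=\langle X\rangle*\langle Y\rangle$, where $X$ and $Y$ have coprime finite orders and $XY$ is the image of a braid reflection.

Fix an invariant Hermitian form. A {\it root} of $H$ is a nonzero normal vector, and two hyperplanes are {\it orthogonal} if their roots are. A {\it flat} of rank $r$ is the set of all $H\in\cA$ whose roots lie in a given $r$-dimensional space spanned by roots. It is {\it irreducible} if its reflections act irreducibly on that space. Flats of rank 2 and 3 are called {\it lines} and {\it planes}. A line is {\it thick} if it has at least three elements, and is a {\it triangle} if it has exactly three. Two non-orthogonal hyperplanes span a thick line. For $n\ge2$, the group $\ov W$ acts faithfully on $\cA$.

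A thick line $L$ defines a linear projection of $\ov M$ onto $\PP^1$ minus $|L|$ points. Let $\Gamma_L$ be the free fundamental group of this curve, and let $E_L\subset H^1(\ov P)$ be the image of its cohomology. It is spanned by the $\delta_H^*-\delta_{H'}^*$ with $H,H'\in L$.

\stm{Lemma 2.2.}{Assume $n\ge2$. The graph on $\cA$ whose edges are the pairs contained in a thick line is 2-connected.}

\pf It is connected since $W$ is irreducible. Suppose that $\cA\setminus\{H\}$ splits into two nonempty orthogonal parts. Each part contains an element, $H_1$ and $H_2$ respectively, that is not orthogonal to $H$. Then $s_{H_1}(H)$ differs from $H$ and is orthogonal to neither $H_1$ nor $H_2$: a contradiction. \fin

Let $\cT$ be the class of transitive groups of rank $n\ge3$ whose reflections have order 2. It consists of $A_n$, of $G(e,e,n)$ with $e\ge2$, and of the eleven {\it exceptional} groups $H_3$, $G_{24}$, $G_{27}$, $H_4$, $G_{29}$, $G_{31}$, $G_{33}$, $G_{34}$, $E_6$, $E_7$, $E_8$. The {\it triangle graph} of a flat is the union of the triangles that it contains, each being viewed as a complete graph.

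\stm{Lemma 2.3.}{Let $W\in\cT$.
\begin{enumerate}
\item Let $F$ be an irreducible plane. Its triangle graph is 2-connected. Every $H\in F$ lies in two lines of $F$ with at most three elements. Moreover, $F$ is obtained from three of its elements by repeatedly adding the line through two elements.
\item Two elements of a thick line are joined by a path in the triangle graph of some irreducible plane. In particular, the triangle graph of $\cA$ is connected and contains every hyperplane.
\item Let $G$ be a flat of rank $r$, $2\le r<n$. There is a complete flag of flats $F_1\subset\dots\subset F_n=\cA$ such that $F_r$ is not conjugate to $G$ and $F_i$ is irreducible for $i>r$.
\end{enumerate}}

\pf (1) The type of $F$ is $G(e,e,3)$, $G(2e,e,3)$, $H_3$, $G_{24}$ or $G_{27}$. Its triangle graph is vertex-transitive, so it is 2-connected as soon as it is connected.

In the two series, any three hyperplanes $x_1=\zeta x_2$, $x_2=\zeta'x_3$, $x_1=\zeta\zeta'x_3$ of $F$ form a triangle. In $G(2e,e,3)$, the hyperplane $x_1=0$ lies in no triangle and forms a two-element line with each $x_2=\zeta x_3$. This gives the first two claims for the series. In the other three cases the graph has $15,21,45$ vertices, of degree $4,8,16$. Its components have equal sizes, and the complete graph on five vertices is not an edge-disjoint union of triangles. So the graph is connected.

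Finally, each of these arrangements is that of a group generated by three reflections (use $G(2e,1,3)$ for $G(2e,e,3)$), and $s_H(H')$ lies in the line through $H$ and $H'$.

(2) By (1), it is enough to consider lines with at least four elements when $n\ge4$. In $G(e,e,n)$ and $H_4$, they lie in planes of type $G(e,e,3)$ and $H_3$. The only other groups that have such lines are $G_{29}$ and $G_{31}$. Their triangle graphs have 40 and 60 vertices, of degree 24 and 32, so any two vertices have a common neighbour.

(3) A proper irreducible flat lies in an irreducible flat of rank one more. So it suffices to find an irreducible flat of rank $r+1$ that contains two non-conjugate flats of rank $r$. If $W$ is real, take a connected subgraph of the Coxeter graph with $r+1$ vertices, and delete either a leaf or an interior vertex. Otherwise, $W$ has a parabolic subgroup of type $A_{n-1}$, which settles $r<n-1$, and at least two classes of maximal parabolic subgroups, which settles $r=n-1$. \fin

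Given one-dimensional subspaces $\lambda_H$ of a Hermitian space, let $\pi_H$ be the orthogonal projection onto $\lambda_H$. If the $\lambda_H$, $H\in S$, span a space of dimension $r$, then $\|\sum_S\pi_H\|^2\ge|S|^2/r$ for the Hilbert--Schmidt norm. Equality holds if and only if the sum is scalar on that space. For any family of operators indexed by a flat $F$, we have
\begin{equation}\label{sum}
\Big\|\sum_{H\in F}a_H\Big\|^2=\sum_{H\in F}\|a_H\|^2+\sum_{L\subset F}\Big(\Big\|\sum_{H\in L}a_H\Big\|^2-\sum_{H\in L}\|a_H\|^2\Big),
\end{equation}
where $L$ runs over the lines. Apply this to the projections onto the roots of an irreducible flat of rank $r$. By Schur's lemma we get
\begin{equation}\label{frame}
|F|^2/r=|F|+\sum_{L\subset F}\big(|L|^2/2-|L|\big).
\end{equation}
The first paragraph of the next proof is the frame potential argument of de Borbon and Panov \cite{BoPa}.

\stm{Proposition 2.4.}{Let $F$ be an irreducible plane of $W\in\cT$. Consider the variety of families $(\lambda_H)_{H\in F}$ of distinct points of $\PP^2$ that have the same collinear triples as $F$. Every orbit of $PGL_3(\C)$ on this variety is open.}

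\pf Put $m=|F|$. The sum of the projections onto the roots of $F$ is $m/3$. Hence $m>3$, and $|L|<2m/3$ for every line $L$. So every family as in the statement is stable, and by \cite{KeNe} there is a Hermitian form on $\C^3$ for which $\sum_F\pi_H=m/3$. Comparing (\ref{sum}) with (\ref{frame}), we obtain
\[
\sum_{H\in L}\pi_H=\frac{|L|}2\,\pi_L\quad\text{for every line }L,
\]
where $\pi_L$ is the projection onto $\sum_L\lambda_H$. It follows that, for each $H$,
\begin{equation}\label{star}
\pi_H+\sum_{L\ni H}\Big(\frac{|L|}2\pi_L-\pi_H\Big)=\frac m3\,.
\end{equation}

A tangent vector to the variety is a family of operators $\beta_H=(1-\pi_H)\beta_H\pi_H$ for which there are operators $\beta_L=(1-\pi_L)\beta_L\pi_L$ with $(1-\pi_L)\beta_H=\beta_L\pi_H$ whenever $H\in L$. It is orthogonal to the orbit if and only if $\sum_F\beta_H=0$. Assume that this holds. We have
\[
\Big\|\sum_{H\in L}\beta_H\Big\|^2=\Big\|\sum_{H\in L}\pi_L\beta_H\Big\|^2+\frac{|L|}2\sum_{H\in L}\|(1-\pi_L)\beta_H\|^2 .
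\]
So (\ref{sum}) gives $0=\sum_L\|\sum_{H\in L}\pi_L\beta_H\|^2+\sum_HR_H$, where
\[
R_H=\Big(1+\sum_{L\ni H}\big(\tfrac{|L|}2-1\big)\Big)\|\beta_H\|^2-\sum_{L\ni H}\tfrac{|L|}2\|\pi_L\beta_H\|^2 .
\]
By (\ref{star}), evaluated on $\lambda_H$ and on $\lambda_H^\perp$, both terms of $R_H$ equal $\frac m3\|\beta_H\|^2$. Thus $\sum_{H\in L}\pi_L\beta_H=0$ for every $L$. Nonzero nilpotent operators on $\C^2$ with distinct images are linearly independent if there are at most three of them. Hence $\pi_L\beta_H=0$ when $|L|\le3$, and $\beta_H=0$ by Lemma 2.3(1). So the variety and the orbit have the same tangent space. \fin

\section{Blocks}

This section follows the plan of \cite[Section 4]{FrPa}. We do not know the center of $\wh B$, so we work with a larger subgroup. For $W$ irreducible, let $J$ be the closed subgroup of $\wh B$ generated by $z$ and $[P,P]$. It is the kernel of $\wh{P^+}\to H_1(\ov P)\otimes\wh\Z$. We have $\mu(J)=Z(W)$, and $J=\wh B$ in rank 1.

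\stm{Lemma 3.1.}{Let $W$ be irreducible of rank at least 2. If $\wh B$ is the product of pairwise commuting closed normal subgroups, then all but one of them lie in $J$. In particular, $Z(\wh B)\subset J$.}

\pf It suffices to treat two subgroups $G_1,G_2$. Let $U_i$ be the image of $G_i\cap\wh{P^+}$ in the completion of $\ov P$. The product $U_1U_2$ is open. In a non-abelian free profinite group, a nontrivial closed normal subgroup has trivial centralizer \cite[Chapter 8]{RiZa}. So, for each thick line $L$, exactly one of $U_1,U_2$ has trivial image in $\wh{\Gamma_L}$. This colours the edges of the graph of Lemma 2.2 with two colours.

If both colours occur, then they occur on one simple cycle. The sum of the classes $\delta_H^*-\delta_{H'}^*$ over the oriented edges of one colour is nonzero, and is opposite to the sum for the other colour. It therefore vanishes on $U_1U_2$, which is impossible.

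So we can assume that $U_2$ has trivial image in every $\wh{\Gamma_L}$, hence in $H_1(\ov P)\otimes\wh\Z$. Then $U_1$ has open image there. Thus $G_2$ acts trivially on $\cA$, so $G_2\subset\wh{P^+}$, and finally $G_2\subset J$. \fin

Now let $W=W_1\times\dots\times W_r$ with irreducible factors, and let $I$ be the set of indices of the factors of rank at least 2. Let $\Phi$ be an automorphism of $\wh B$, with components $\Phi_{jk}:\wh B_j\to\wh B_k$.

\stm{Proposition 3.2.}{There is a permutation $\xi$ of $I$ such that $\Phi_{jk}(\wh B_j)\subset J_k$ unless $j\in I$ and $k=\xi(j)$. In that case, $\Phi_{jk}(\wh B_j)J_k=\wh B_k$, $\Phi_{jk}(z_j)\in J_k$, and the groups $W_j$, $W_k$ have the same $\ell$ and the same number of orbits of hyperplanes. The permutation attached to $\Phi^{-1}$ is $\xi^{-1}$.}

\pf By Lemma 3.1, for each $k\in I$ there is exactly one $j=j(k)$ with $\Phi_{jk}(\wh B_j)\not\subset J_k$. Moreover, $j\in I$ and $\Phi_{jk}(z_j)\in J_k$. By the same lemma, the abelianization of $\wh B/Z(\wh B)$ is $\bigoplus_{j\in I}\ov B_j^{ab}\otimes\wh\Z$. Its summands are nonzero. The automorphism induced on it by $\Phi$ has zero $(j,k)$-component unless $j=j(k)$. So $k\mapsto j(k)$ is a bijection, and the remaining components are isomorphisms. \fin

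We call the homomorphisms $\Phi_{j\,\xi(j)}$ {\it blocks}. If there is a block $\wh B\to\wh B'$, then there is a block $\wh B'\to\wh B$. A block is {\it discrete} if $\Phi$ comes from an automorphism of the discrete group. It then sends $z_j$ to $z_k^u$ for an integer $u$, its {\it exponent}.

Let $Y$ be a smooth connected quasi-projective variety, with fundamental group $G$. A {\it pencil} is a surjective morphism $f:Y\to C$, with connected generic fibre, onto a smooth curve of negative Euler characteristic. Let $\Sigma(G)$ be the variety of characters $\rho:G\to\C^*$ such that $H^1(G,\C_\rho)\ne0$. By Arapura's theorem \cite{Ara}, the map $f\mapsto f^*H^1(C,\C^*)$ is a bijection from the pencils, up to isomorphism of $C$, to the positive-dimensional components of $\Sigma(G)$ through 1. For a prime $p$, we call $f^*H^1(C,\Q_p)$ a {\it pencil subspace} of $H^1(G,\Q_p)$. The $E_L\otimes\Q_p$ are pencil subspaces for $P^+$.

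\stm{Lemma 3.3.}{Let $\f:\wh B\to\wh B'$ be a block. Let $R$ be a subgroup of $B'$ containing $P'^+$, and let $N\subset B$ be the preimage of $\wh R$. Consider $\f^*$ on the classes of $H^1(R,\Q_p)$ that vanish on $z'$.
\begin{enumerate}
\item $\f^*$ is injective, and it sends each pencil subspace for $R$ onto a pencil subspace for $N$.
\item $a\cup b=0$ if and only if $\f^*a\cup\f^*b=0$.
\item If $W$ is $A_n$ or $G(e,e,n)$, and $a_1\cup\dots\cup a_q\ne0$, then $\f^*a_1\cup\dots\cup\f^*a_q\ne0$.
\end{enumerate}}

\pf Write $\f=\Phi_{jk}$. Since $J_k\subset\wh R$, the map $\Phi$ restricts to an isomorphism
\begin{equation}\label{iso}
\wh N\times\prod_{i\ne j}\wh B_i\longrightarrow\wh R\times\prod_{i\ne k}\wh B_i\,.
\end{equation}
A homomorphism from $\wh R$ to an abelian profinite group that kills $z'$ also kills $J_k$. So its pull-back by (\ref{iso}) is its pull-back by $\f$, composed with the projection onto $\wh N$. This gives the injectivity.

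(1) Whether a character of finite order lies in $\Sigma(G)$ can be read on the abelianization of its kernel, so it depends only on $\wh G$. The torsion subgroups of the components given by pencils are the maximal nontrivial divisible groups of such characters contained in $\Sigma(G)$. Hence (\ref{iso}) respects these subgroups, and also the pencil subspaces, which are their rational Tate modules. It remains to note that the characters in $\Sigma(R)$ kill the central element $z'$, and that $\Sigma(G_1\times G_2)=(\Sigma(G_1)\times1)\cup(1\times\Sigma(G_2))$.

(2) The kernel of the cup product on $\Lambda^2H^1(G,\Q_p)$ is dual to the second lower central quotient of $G$, tensored with $\Q_p$ (see \cite{Sul}). So it is respected by (\ref{iso}).

(3) Here $P$ is an iterated extension of finitely generated free groups \cite{Nak}. So $N$ is good in the sense of \cite[I.2.6]{Ser}, and $H^*(\wh N,\Z/p^m)=H^*(N,\Z/p^m)$. Take the $a_i$ with values in $\Z_p$. Suppose that a nonzero multiple of $\bigcup\f^*a_i$ vanishes in $H^q(N,\Z_p)$. Then it vanishes in $H^q(\wh N,\Z/p^m)$ for all $m$. By (\ref{iso}), the same multiple of $\bigcup a_i$ vanishes in $H^q(R,\Z/p^m)$ for all $m$, hence in $H^q(R,\Z_p)$. \fin

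Take $R=P'^+$. Then the products in (2) all vanish if and only if $W'$ has rank 2. They do vanish if $W$ has rank 2, since $N/Z(B)$ is then virtually free. So {\it if one side of a block has rank 2, then so has the other}.

\section{Transitive groups}

This section is devoted to the proof of the following.

\stm{Theorem 4.1.}{Let $\f:\wh B\to\wh B'$ be a block, where $W,W'\in\cT$. Then $W$ and $W'$ are isomorphic reflection groups. For each braid reflection $\sigma\in B$ there is $H\in\cA'$ such that $\mu'(\f(\sigma))\in s_HZ(W')$, and such that the class of $\f(\sigma^2)$ in $H_1(\ov P')\otimes\Q_p$ is a multiple of $\delta_H$.}

Lemma 3.3(3) is not available for the exceptional groups. The next lemma provides an abelian subgroup that takes its place.

\stm{Lemma 4.2.}{Let $W\in\cT$ be exceptional, with $n\ge4$. There are braid reflections $\sigma_1,\dots,\sigma_{n-2}$, and a braid reflection $\tau$ commuting with them, such that the following hold.
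\begin{enumerate}
\item For each $i$, the elements $\sigma_1,\dots,\sigma_i$ satisfy the relations of an Artin group of type $A_i$, $D_i$ or $E_i$. Let $z_i\in B$ be the image of the positive generator of its center.
\item For $i\le n-3$, the group $B$ is generated by $\sigma_1,\dots,\sigma_{i+1}$ and the centralizer of $z_i$.
\end{enumerate}}

\pf We use the presentations by braid reflections of \cite{BeMi}, established in \cite{Bes}. We say that $a$ and $b$ {\it braid} if $aba=bab$.

For $H_4$, let $\sigma_1,\sigma_2,\sigma_3,\tau$ be the standard generators, the label 5 being on the last edge. Both $\sigma_3$ and $\tau$ centralize $\sigma_1$.

For $G_{31}$ there are generators $x_1,\dots,x_5$ such that $x_1x_2x_3=x_2x_3x_1=x_3x_1x_2$, such that $x_4$ braids with $x_1$ and commutes with $x_3$ and $x_5$, and such that $x_5$ commutes with $x_1$. Take $\sigma_1=x_4$, $\sigma_2=x_1$, $\tau=x_5$. The subgroup in (2) contains $x_1,x_3,x_4,x_5$. It contains the centralizer of $x_4$, hence that of $x_1$, hence $x_1x_2x_3$. So it is $B$.

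The other groups have generators $a,b,c_1,\dots,c_k,d_1,\dots,d_m$ with the following relations. The pair $a,b$ satisfies the Artin relation of length $e$. The pairs $(a,c_1)$, $(b,c_1)$, $(c_i,c_{i+1})$, $(b,d_1)$, $(d_i,d_{i+1})$ braid, and the other pairs commute. Finally, $(yc_1)^2=(c_1y)^2$, where $y=t_1t_0$ and $\{t_0,t_1\}=\{a,b\}$. The triple $(e,k,m)$ is $(4,1,1)$ for $G_{29}$, $(3,2,1)$ for $G_{33}$, $(3,3,1)$ for $G_{34}$, and $(2,3,n-5)$ for $E_n$.

Let $\sigma_1,\dots,\sigma_n$ be the sequence $c_k,\dots,c_1,a,b,d_1,\dots,d_m$, and put $\tau=\sigma_n$. Then (1) is clear. For $i\ne k$, every $\sigma_j$ with $j>i+1$ centralizes $z_i$. For $i=k$, only $b$ is missing. To obtain it we use the Garside element of \cite{CoPi},
\[
\Lambda=yy_1\cdots y_k,\qquad y_j=c_j\cdots c_1\,y\,c_1\cdots c_j\,.
\]
The elements $y,c_1,\dots,c_k$ satisfy the Artin relations of type $B_{k+1}$. So the $y_j$ commute with $y$, and $\Lambda$ commutes with the $c_j$. Define $t_i$ for $i\in\Z$ by $t_it_{i-1}=y$. This sequence has period $e$. The braid relations give $y_jt_0=t_1y_j$, so conjugation by $y_j$ shifts the sequence by 1, while conjugation by $y$ shifts it by 2. Since $k+2\equiv\pm1\pmod e$, one of $\Lambda^{\pm1}$ conjugates $a$ to $b$. \fin

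\pf[Proof of Theorem 4.1] Let $N$ be the kernel of the epimorphism $B\to\ov W'$ induced by $\f$. Let $Y\to M/W$ be the corresponding covering. It is a smooth affine variety with an action of $\ov W'$, and $\f^*$ is $\ov W'$-equivariant. We fix an embedding $\Q_p\subset\C$. A {\it unit} is a nowhere vanishing regular function on $Y$.

\stm{Assertion 1.}{For every triangle $L\subset\cA'$ there are $\kappa_L\in\C^*$ and units $l_H$, $H\in L$, with sum zero, such that $\kappa_L\,\dlog(l_H/l_{H'})$ represents $\f^*(\delta_H^*-\delta_{H'}^*)$.}

\pf By Lemma 3.3, the space $\f^*E_L$ comes from a pencil $Y\to C$ with $b_1(C)=2$. The reflections of $L$ generate a copy of $\Sym_3$ in $\ov W'$. This group preserves the pencil, so it acts on $C$, and its action on $H^1(C,\C)$ is irreducible. Hence $C$ is not a once-punctured elliptic curve, where $H^{1,0}$ would be an invariant line. So $C$ is $\PP^1$ minus three points, which $\Sym_3$ permutes faithfully. Label them equivariantly by $L$. Take linear forms vanishing at them, with sum zero, and divide by one of these forms. Schur's lemma gives $\kappa_L$.

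The triangle graph is connected. So there are logarithmic forms $\eta_H$ on $Y$, $H\in\cA'$, such that $\eta_H-\eta_{H'}$ represents $\f^*(\delta_H^*-\delta_{H'}^*)$ for all $H,H'$. They are affinely independent. A nonzero logarithmic form has a nonzero cohomology class \cite{Del}. Hence, by Lemma 3.3(2), for distinct $H,H',H''$,
\begin{equation}\label{wedge}
(\eta_H-\eta_{H''})\wedge(\eta_{H'}-\eta_{H''})=0\iff H,H',H''\text{ lie in a line.}
\end{equation}
The next step recovers linear coordinates from a logarithmic Gauss map, in the spirit of \cite{Kap} and \cite{AFV}.

\stm{Assertion 2.}{There are $\kappa\in\C^*$ and units $u_H$, $H\in\cA'$, such that $\eta_H-\eta_{H'}=\kappa\,\dlog(u_H/u_{H'})$. Three of these units are linearly dependent if and only if their indices lie in a line.}

\pf For a flat $F$ and $y\in Y$, put
\[
\Lambda_y^F=\{(t+\eta_H(\zeta))_{H\in F}\ ;\ t\in\C,\ \zeta\in T_yY\}\subset\C^F .
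\]
Let $y$ vary in a small enough nonempty Zariski open set $Y^\circ$, and fix $y_0\in Y^\circ$. By (\ref{wedge}), the vectors $(1,\eta_H(y))$ define distinct projective points, with the same collinear triples as $\cA'$.

Let $F$ be an irreducible plane. By Lemma 2.3(1), the vectors indexed by $F$ span a space of dimension 3. Since $Y^\circ$ is connected, Proposition 2.4 shows that their projective configuration does not depend on $y$. In other words,
\[
x(y)\cdot\Lambda_y^F=\Lambda^F_{y_0}
\]
for some diagonal matrix $x(y)=(x_H(y))_{H\in F}$. This matrix is unique up to a scalar, and the ratios $x_H/x_{H'}$ are holomorphic.

For a thick line $L\subset F$, the same equation holds with $L$ in place of $F$, and it determines the ratios indexed by $L$. So these ratios do not depend on $F$. Since $\one\in\Lambda^L_y$, the vector $(x_H(y))_{H\in L}$ stays in the two-dimensional space $\Lambda_{y_0}^L$.

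If $L$ is a triangle, then $\Lambda^L_y$ has equation $\sum l_H(y)a_H=0$. So $x_H/x_{H'}$ is a constant multiple of $l_H/l_{H'}$, and
\[
\dlog(x_H/x_{H'})=\kappa_L^{-1}(\eta_H-\eta_{H'})\qquad(H,H'\in L).
\]
Sum these equations along a simple cycle of the triangle graph of $F$. As the $\eta_H$ are affinely independent, $\kappa_L$ is constant along the cycle. By Lemma 2.3(1) it is constant on $F$. Two triangles that meet span an irreducible plane, so all the $\kappa_L$ have a common value $\kappa$.

Products of the $l_H/l_{H'}$ along paths now give the units $u_H$. If $H$ and $H'$ lie in a thick line, then, by Lemma 2.3(2), $u_H/u_{H'}$ is a constant multiple of $x_H/x_{H'}$. So the units indexed by a thick line span a space of dimension 2. Conversely, a linear relation between three units makes the product in (\ref{wedge}) vanish.

Let $U$ be the linear span of the $u_H$. The group $\ov W'$ permutes the ratios $u_H/u_{H'}$ up to constants. So it acts projectively on $U$, and the evaluation map $f:Y\to\PP(U^*)$ is equivariant.

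\stm{Assertion 3.}{We have $\dim U=n'$. The hyperplanes $u_H=0$ of $U^*$ form the arrangement of a group $W''\in\cT$. The above action identifies $\ov W'$ with $\ov W''$, and it identifies $s_H$ with the reflection in $u_H=0$.}

\pf Lift $s_H$ to an involution $r_H$ of $U$ with $r_Hu_H=-u_H$. Let $S$ be the set of $H'$ such that $r_Hu_{H'}-u_{H'}\in\C u_H$. Suppose that $s_{H'}$ does not commute with $s_H$. Then $r_H$ preserves $\C u_H+\C u_{H'}$ and is not scalar on it, so $H'\in S$.

The reflections that do not commute with $s_H$ generate a subgroup which is normalized by all the reflections. By transitivity, this subgroup is $W'$. The set $S$ contains the line through any two of its elements, so it is stable under its own reflections, hence under $W'$. Thus $S=\cA'$, and $r_H$ is a reflection.

The group $W''$ generated by the $r_H$ has projective image $\ov W'$ and determinants $\pm1$, so it is finite. It is irreducible because the triangle graph is connected. Each of its reflections is conjugate to a generator, so it is some $r_H$. Its arrangement has the same lines as $\cA'$, and (\ref{frame}) gives $\dim U=n'$.

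So $f$ is a morphism $Y\to\ov M''$. For $g\in B$ choose $k>0$ with $g^k\in N$, and put
\[
v(g)=\tfrac1kf_*(g^k)\in H_1(\ov M'',\Q)=\Q^{\cA'}/\Q\one .
\]
Then $v(hgh^{-1})=h\cdot v(g)$. In particular, $v(z)=0$. So $f$ induces a morphism, still denoted by $f$, on the finite covering $Y_1$ of $\ov M$ with group $(N\cap P^+)/Z(B)$.

Let $\sigma$ be a braid reflection. Then $v(\sigma)$ is a positive multiple of the vector of the orders of the $u_H$ along a divisor lying over a reflecting hyperplane. It is nonzero. Otherwise the $u_H/u_{H'}$ would be regular on the normalization of $\PP(V)$ in $Y_1$, hence constant.

\stm{Assertion 4.}{If $W$ is not exceptional, then $f$ is dominant. If $W$ is exceptional, then the image of $f$ has dimension at least $n-1$.}

\pf The image has dimension at least $q$ as soon as a product of $q$ classes of $f^*H^1(\ov M'')$ is nonzero. So the first claim follows from Lemma 3.3(3), and the case $n=3$ follows from (\ref{wedge}). We now assume that Lemma 4.2 applies.

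For a braid reflection $\sigma$, let $\nu(\sigma)\in\Q^{\cA'}$ be the representative of $v(\sigma)$ whose smallest coordinate is 0. These vectors form one orbit of $\ov W'$. We first show that {\it some coordinate vanishes on $\nu(\sigma)$ for all the braid reflections $\sigma$ that commute with $\tau$}.

Let $\sigma$ commute with $\tau$, and let $L$ be a thick line. Under the map from $Y$ to $\PP^1$ minus $|L|$ points, each of $\sigma^k$ and $\tau^k$ goes to a conjugate of a nonnegative power of a loop around a puncture. These two elements of a free group commute, so their homology classes are proportional. Hence
\begin{itemize}
\item[$(*)$] there is $a\in L$ such that each of $\nu(\sigma)$, $\nu(\tau)$ is constant on $L\setminus\{a\}$, and is at least this constant at $a$.
\end{itemize}
Let $S$ be the support of $\nu(\tau)$. Let $F$ be a largest connected component of $S$ for the relation of non-orthogonality. Choose $H_0\notin F$ that is not orthogonal to all of $F$. Then $H_0\notin S$.

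Suppose that $H_0$ belongs to $O={\rm supp}\,\nu(\sigma)\setminus S$. Let $H\in O$ be non-orthogonal to $a\in F$. By $(*)$, the line through them lies in ${\rm supp}\,\nu(\sigma)$, and $s_a(H)\in O$. So $O$ is stable under the reflections of $F$. These act irreducibly on the span of the roots of $F$, so every $a\in F$ is non-orthogonal to some element of $O$. Therefore $F\cup\{H_0\}$ is a connected subset of ${\rm supp}\,\nu(\sigma)$. This contradicts the choice of $F$, since $\nu(\sigma)$ is conjugate to $\nu(\tau)$. So the coordinate $H_0$ has the required property.

Let $G_i=\langle\sigma_1,\dots,\sigma_i\rangle$, and let $\nu_i$ be the average of the $G_i$-orbit of $\nu(\sigma_1)$. This is the orthogonal projection of $\nu(\sigma_1)=\nu_1$ onto the $G_i$-invariant vectors. The $\nu_i$ and $\nu(\tau)$ vanish at $H_0$, and they have the same positive sum of coordinates. By transfer, the average of $v$ under $G_i$ is a homomorphism on $G_i$. The elements $\sigma_1,\dots,\sigma_i$ are conjugate in $G_i$, and $z_i$ is central in $G_i$. So $v(z_i)$ is a positive multiple of $\nu_i$ modulo $\one$.

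Suppose that $\nu_i=\nu_{i+1}$ for some $i\le n-3$. By Lemma 4.2(2), this vector is fixed by $\ov W'$, hence constant, which is absurd. So the differences $\nu_i-\nu_{i+1}$ are nonzero. They are orthogonal to one another and to the $G_{n-2}$-invariant vectors $\nu_{n-2}$ and $\nu(\tau)$. These last two are independent, because they have the same sum and $\|\nu_{n-2}\|<\|\nu_1\|=\|\nu(\tau)\|$.

Hence $\nu_1,\dots,\nu_{n-2},\nu(\tau)$ are independent. They remain so modulo $\one$, since they vanish at $H_0$. Suitable powers of the commuting elements $z_1,\dots,z_{n-2},\tau$ thus generate a subgroup $\Z^{n-1}$ of $N$ that injects into $H_1(\ov M'')$. Some product of $n-1$ classes is nonzero on this subgroup.

\stm{Assertion 5.}{Assume $f$ to be dominant. Let $\sigma$ be a braid reflection, with image $w$ in $\ov W'$. Then there is $H\in\cA'$ such that $v(\sigma)$ is a positive multiple of $\delta_H$ and $w=s_H$.}

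\pf In this proof, flats of $\cA'$ are taken with respect to $W''$. Let $\mathcal B\subset\R^{\cA'}/\R\one$ be the Bergman fan, that is, the set of vectors all of whose superlevel sets are flats. It is a union of cones of dimension $n'-1$, one for each complete flag. The span of such a cone consists of the vectors that are constant on each layer $F_i\setminus F_{i-1}$. The integer points of $\mathcal B$ are the order vectors of the meromorphic arcs in $\ov M''$.

Consider a complete flag of $\cA$, and orthonormal coordinates $\alpha_i$ on $V$ such that its $i$-th member defines the subspace $\alpha_1=\dots=\alpha_i=0$. Put $t_i=\alpha_i/\alpha_{i+1}$ for $i<n$. For small $\varepsilon$, the region $0<|t_i|<\varepsilon$ lies in $\ov M$. It is a punctured neighbourhood of a corner of the compactification of $\ov M$ obtained by blowing up all the flats \cite{DCP}. On a component of its preimage in $Y_1$ we have, up to a common factor,
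\begin{equation}\label{corner}
u_H=h_H\cdot\prod_{i<n}t_i^{\,v_{i,H}},
\end{equation}
where $h_H$ is a holomorphic function of some roots of the $t_i$ that does not vanish on the full polydisc. Turning $t_1$ through the angle $\pi$ defines a braid reflection $\sigma'$, and $v_1=2v(\sigma')$. Let $K$ be the cone spanned by $v_1,\dots,v_{n-1}$. There are finitely many such cones, and they lie in $\mathcal B$.

These cones cover $\mathcal B$. Indeed, since $f$ is dominant, a general arc with a given order vector lifts to $Y_1$ after a ramified change of parameter. So this vector is a nonnegative combination of the order vectors of the boundary divisors through the limit of the lift. Those divisors pass through a common corner, because every flag extends to a complete one.

Thus every flag cone of $\mathcal B$ has the same span as some $K$. In particular, this span contains a conjugate of $v(\sigma)$.

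Suppose that a proper superlevel set $G$ of $v(\sigma)$ has rank $r\ge2$. Take the flag of Lemma 2.3(3). Some conjugate of $G$ is a union of its layers. For $i>r$, the span of the roots of $F_i\setminus F_{i-1}$ is stable under all the reflections of $F_i$, so it has dimension $i$. Hence this conjugate lies in $F_r$, and equals it: a contradiction. So $v(\sigma)$ is a positive multiple of some $\delta_H$.

After conjugating $\sigma$, we can assume that it is the element $\sigma'$ of a corner with $\dim K=n'-1$. By (\ref{corner}), as $t_1$ tends to 0 the point $f(y)$ tends to a point of the hyperplane $u_H=0$, and $f(\sigma y)=wf(y)$ has the same limit. The vectors $v_2,\dots,v_{n-1}$ span a space of dimension $n'-2$ modulo $\delta_H$ and $\one$. So, as a function of small $t_2,\dots,t_{n-1}$, the limit has rank $n'-2$. Therefore $w$ fixes an open subset of this projective hyperplane, hence all of it.

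So $w$ is represented by a linear map of finite order that fixes $u_H=0$ pointwise. Its order can be read on the projective line of hyperplanes spanned by a triangle through $H$. There $w^2$ fixes three points. Hence $w\in\{1,s_H\}$, and $w\ne1$ since the conjugates of $w$ generate $\ov W'$.

\pf[End of the proof of Theorem 4.1] Whenever $f$ is dominant, we have $n\ge n'$, and Assertion 5 yields an epimorphism $\ov W\to\ov W'$ that sends the set of reflections onto the set of reflections.

Suppose that $W'$ is exceptional and $W$ is not. Then $f$ is dominant. The group $\ov W$ is an extension of some $\Sym_q$ by an abelian group, and $\ov W'$ is not solvable. So $q\ge5$, and $\ov W'$ is also an extension of $\Sym_q$ by an abelian group. This happens only for $G_{29}$ ($q=5$) and $G_{31}$ ($q=6$), and in both cases the abelian group is $(\Z/2)^4$. The reflections of $W$ over a given transposition form a coset of a cyclic group, so they have at most two images. Hence $|\cA'|\le q(q-1)$, whereas $|\cA'|$ is 40 or 60.

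By symmetry, either both groups are exceptional or neither is. In both cases Assertion 4, applied to $\f$ and to a block in the other direction, shows that $n=n'$ and that both maps $f$ are dominant. So $|\cA|=|\cA'|$ and $|\ov W|=|\ov W'|$. The non-exceptional groups are distinguished by $(n,|\cA|)$, and the exceptional ones by $(n,|\ov W|)$. Thus $W\simeq W'$. The remaining statements follow from Assertion 5, since the class of $\f(\sigma^2)$ is $2\kappa\,v(\sigma)$. \fin

\section{Admissible factors}

We begin with a description of $G(2e,e,n)$ when $n\ge3$ and $\gcd(e,n)=1$. The diagonal part of $\ov W$ is $(\Z/2e)^n/\langle\one\rangle$. So the coordinates $y_i=x_i^{2e}$ identify the orbifold $\ov M/\ov W$ with $M_{0,n+2}/\Sym_n$, the marked points being $y_1,\dots,y_n,0,\infty$. In particular, $\ov B$ does not depend on $e$: it is the central quotient of the Artin group of type $B_n$. We denote its standard generators by $t,\sigma_1,\dots,\sigma_{n-1}$, where $(t\sigma_1)^2=(\sigma_1t)^2$. We have $\ell=n$.

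We will use the fact that, for $n=3$ and $n\ge5$, a non-cyclic quotient of the braid group on $n$ strands has order at least $n!$, with equality only for the quotient by the pure braid group \cite{Kol}.

\stm{Lemma 5.1.}{Let $W$, $W'$ be irreducible groups as in (b), and suppose that there is a block $\wh B\to\wh B'$. Then either $W\simeq W'$, or both are of the form $G(2e,e,n)$ with the same $n\ge3$.}

\pf In rank 2 both groups are dihedral, and they are determined by $\ell$ and the number of orbits. Transitive groups of higher rank are covered by Theorem 4.1. The others are $G(2e,e,n)$, with $\ell=n$, and $F_4$, with $\ell=12$. For $F_4$ the group $\ov W$ maps onto $\Sym_3$. For $G(2e,e,12)$, a homomorphism $\ov B\to\Sym_3$ identifies all the $\sigma_i$, so it has abelian image. Hence no block joins these two groups. \fin

\stm{Proposition 5.2.}{Let $W$ be irreducible and admissible, and let $\f:\wh B\to\wh B$ be a block. Then $\f(\wh P)\subset\wh P$.}

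\pf We have to show that $\mu\f(\sigma)^{e_H}=1$ for each braid reflection $\sigma$ about $H$. Recall that $\f$ induces an epimorphism $B\to\ov W$.

Suppose $W\in\cT$. Then $|Z(W)|\le2$, and we apply Theorem 4.1.

Suppose $W=F_4$. By \cite{CoPa} and \cite[Lemma 2.2]{FrPa}, every homomorphism $B\to W$ that is onto modulo the center is the composition of $\mu$ with an automorphism of $W$.

Suppose $W=I_2(m)$, with standard generators $\sigma_1,\sigma_2$. Their images under $\mu\f$ have the same determinant. For $m$ odd, this is because they are conjugate. For $m$ even, it is because $\sigma_1\sigma_2$ generates the torsion of $\ov B^{ab}$. The two images cannot both be rotations, so they are reflections.

Suppose $W=G_8$. Then $B$ is the braid group on three strands, and $\ov W=\Sym_4$. Two conjugate elements that generate $\Sym_4$ are 4-cycles. So $\mu\f(\sigma)$ is a reflection times an element of $Z(W)\simeq\Z/4$.

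Suppose $W=G_{25}$. Then $B$ is the braid group on four strands, and $\ov W$ is the affine group $\mathbb F_3^2\rtimes SL_2(\mathbb F_3)$. Let $a,b,c\in\ov W$ be the images of the standard generators. In the quotient ${\rm Alt}_4$, the element $a$ has order 3 and $c=a$. So $a$ and $b$ generate this quotient, and $aba$ is an involution in it. Hence $(aba)^2$ has linear part $-1$, and its unique fixed point is fixed by $a$ and $b$. If $a$ had order 6, this would be its only fixed point, so $c$ would fix it too, contrary to surjectivity. Thus $\langle a\rangle$ has order 3 and has a fixed point. All such subgroups are conjugate, and the argument applies to $\mu$ as well. So $\mu\f(\sigma)$ is a reflection times an element of $Z(W)\simeq\Z/3$.

Suppose $W=G(2e,e,n)$ with $n\ge3$. Let $\Pi$ be the kernel of $B\to\Sym_n$, and let $\psi:\ov B\to\Sym_n$ be the epimorphism induced by $\f$. If two consecutive $\psi(\sigma_i)$ commuted, then all the $\psi(\sigma_i)$ would be equal, and the image would be abelian. So, for $n\ne4$, the $\psi(\sigma_i)$ are the standard transpositions up to an automorphism of $\Sym_n$. The relations then force $\psi(t)=1$.

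For $n=4$, the elements $\psi(\sigma_2),\psi(\sigma_3)$ generate $\Sym_3$, ${\rm Alt}_4$ or $\Sym_4$. So again $\psi(t)=1$, and we only need to exclude that the $\psi(\sigma_i)$ are 4-cycles. We use a parity argument, as in \cite{CoPa}. In that case $\psi(\sigma_2),\psi(\sigma_3)$ generate $\Sym_4$, and $g=\f(\sigma_2\sigma_3\sigma_2)$, taken in $\wh B/J$, lies over a transposition, say $(1\,2)$. The linking numbers of the four strands of $g^2$ are defined in $\wh\Z$ up to a common constant. They are all equal, since $g^2$ commutes with $\f(\sigma_2)$ and $\f(\sigma_3)$. But those of the pairs $\{1,2\}$ and $\{3,4\}$ have opposite parities.

So, for all $n$, the preimage of $\wh\Pi$ is $\Pi$, and $\f$ induces compatible automorphisms of $\Sym_n$ and of $H^1(M_{0,n+2},\Q_p)$. The first one is inner, even for $n=6$, because this module contains the standard representation but not its twist by an outer automorphism. We can assume that it is the identity.

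The pencils of $M_{0,n+2}$ are the forgetful maps to $M_{0,4}$ (see \cite{CoSu}). The one that retains $y_i,y_j,0,\infty$ is the only one whose stabilizer in $\Sym_n$ contains $(i\,j)$ and acts on the pencil subspace through a group of order 2 generated by $(i\,j)$. By Lemma 3.3, $\f^*$ preserves this subspace. It therefore preserves the $(-1)$-eigenline of $(i\,j)$, which is spanned by $\dlog(y_i/y_j)$. This holds for every $p$. So $\f$ preserves the kernel of the map $\wh\Pi\to\wh\Z^n/\wh\Z\one$ given by the winding numbers of the $y_i$. Hence it preserves the kernel of its reduction modulo $2e$, which is $\wh{P^+}$.

Now let $\sigma$ be a braid reflection, and put $w=\mu\f(\sigma)$. Then $w^2=\pm1$. The permutation of $w$ is trivial or a transposition, so $w$ has a nonzero diagonal entry. If $w^2=-1$, then $4$ divides $2e$, so $n$ is odd. This contradicts $\det w=\pm1$. \fin

The next proposition is needed only for the discrete classification.

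\stm{Proposition 5.3.}{Let $W\in\cT$, or let $W$ be irreducible of rank at least 3 and as in (b). Let $\f:B\to B$ be a discrete block, of exponent $u$. Then $u=\pm1+a\ell$ for some $a\in\Z$. If $W\in\cT$ and $\sigma$ is a braid reflection, then $\mu\f(\sigma)$ is a reflection times $\mu(z)^a$.}

\pf Suppose $W\in\cT$. By Theorem 4.1, $\f(\sigma)=z^a\sigma'g$, where $\sigma'$ is a braid reflection over some $s_H$, and $g\in P$. The map induced by $\f$ on $H_1(\ov P)$ is onto, so the class of $(\sigma'g)^2$ in $\Z^\cA$ is $\pm\delta_H+b\one$. This class also equals $\delta_H+[g]+s_H[g]$, so $b$ is even. Moving a power of $z^{|Z(W)|}$ out of $g$, we can assume that $b=0$. Then $\f(\sigma)$ has class $\pm1+a\ell$ in $B^{ab}=\Z$, and this class is $u$.

Suppose $W=G(2e,e,n)$. By the previous proof, we can assume that $\f$ induces an automorphism of the quotient $(\Z^n/\Z\one)\rtimes\Sym_n$ of $\ov B$ that is trivial on $\Sym_n$. It is then $\pm1$ on the lattice. The sum of the coordinates defines $h:\ov B\to\Z/n$. It vanishes on the involutions of this quotient that lie over a transposition. So $h\circ\f=\pm h$. The torsion of $\ov B^{ab}$ is generated by $t\sigma_1\cdots\sigma_{n-1}$, on which $h=1$, and $\f$ multiplies it by $u$. Hence $u\equiv\pm1\pmod n$.

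Suppose $W=F_4$. The automorphisms of $W$ are products of inner, graph and central ones \cite{Fra}. So we can assume that $\f^*$ is a $W$-equivariant automorphism of $H^1(\ov P,\Z)$. A pencil subspace of dimension 3 comes from four disjoint sets of hyperplanes such that a line meeting two of them meets all four \cite{FaYu}. In $F_4$, lines have at most four elements, and a hyperplane outside a four-element line spans a four-element line with at most two of its members. So these subspaces are the $E_L$ with $|L|=4$. By equivariance, $\f^*$ preserves each of them. It therefore preserves the line spanned by $\delta_H^*-\delta_{H'}^*$ whenever $H,H'$ are orthogonal and conjugate.

Each orbit of hyperplanes consists of three orthogonal frames. The vectors of sum zero supported on it form the sum of two irreducible representations. One has dimension 9 and is spanned by the above differences. The other has dimension 2 and consists of vectors that are constant on frames. The latter, like the trivial representation, occurs once in $H^1(\ov P,\Q)$. So $\f^*$ acts by a sign on each of the five summands.

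A vector $\delta^*_H-\delta_{H'}^*$ joining two frames of one orbit has a component with entries $\pm1/4$. One joining the two orbits has an invariant component with entries $\pm1/12$. So integrality forces the five signs to agree. Hence $\f$ sends $\delta_H$ to $\pm\delta_H+b_H\one$, with $b_H$ constant on orbits, and $u\equiv\pm1\pmod{12}$. \fin

\section{Pure braid groups}

We can now state and prove the two classifications.

\stm{Theorem 6.1.}{Let $W$ be a reflection group. Then $\wh P$ is characteristic in $\wh B$ if and only if $W$ is admissible. In particular, for every Artin group of spherical type, the closure of the coloured Artin group is characteristic in the profinite completion.}

\stm{Theorem 6.2.}{Let $W$ be a reflection group. Then $P$ is characteristic in $B$ if and only if one of the following holds.
\begin{enumerate}
\item $W$ is admissible.
\item $W$ is transitive (hence irreducible).
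\item $W=W_0\times W'$, where $W_0$ is $G_4$ or $G_{12}$, the group $W'$ satisfies (b), every factor of $W'$ has rank at least 3 and has $\ell$ divisible by 12, and $Z(W')=1$ if $W_0=G_4$.
\end{enumerate}}

For example, $P$ is characteristic for $G_4\times A_3$, but not for $G_4\times A_4$.

The automorphisms that move $P$ are built from the transvections of \cite{ChCr}. Let $W,W'$ be irreducible. An isomorphism $\theta:\ov B\to\ov B'$ sends $z/\ell$ to $u\,z'/\ell$ for some $u\in(\Z/\ell)^*$, which we call the {\it class} of $\theta$. As for blocks, the exponent of a lift $B\to B'$ of $\theta$ is the integer $u$ such that $z\mapsto z'^u$.

\stm{Lemma 6.3.}{
\begin{enumerate}
\item Every integer in the class of $\theta$ is the exponent of a lift of $\theta$.
\item Let $W=W_1\times W_2$ with irreducible factors. Let $\theta_1,\theta_2$ be automorphisms of $\ov B_1,\ov B_2$, or isomorphisms that exchange them. Let $m_i$ be a multiple of $\ell_i$, and let $u_i$ be prime to $m_i$ and in the class of $\theta_i$. Assume that $u_1u_2\equiv\pm1$ modulo $\gcd(m_1,m_2)$. Then $B$ has an automorphism that induces $(\theta_1,\theta_2)$, whose component over $\theta_i$ has exponent congruent to $u_i$ modulo $m_i$.
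\end{enumerate}}

\pf (1) The group $B'$ is the fibre product of $\ov B'$ and $B'^{ab}$ over $\ov B'^{ab}$, and $B^{ab}$ is free. So a lift exists, and its exponent lies in the class of $\theta$. Multiplying it by a homomorphism $B\to Z(B')$ changes the exponent by an arbitrary multiple of $\ell$.

(2) Let $\epsilon$ be the sign in the hypothesis. Choose $u_1'\equiv u_1\pmod{m_1}$ with $u_1'u_2\equiv\epsilon\pmod{m_2}$. Then choose $u_2'$ and $c$ with $u_1'u_2'-cm_1m_2=\epsilon$. We have $u_2'\equiv u_2\pmod{m_2}$. Take lifts of exponents $u_1',u_2'$. As the two other components, take homomorphisms with central image, of exponents $cm_1$ and $m_2$. The resulting endomorphism is bijective on $Z(B)$ and on $B/Z(B)$. \fin

\stm{Lemma 6.4.}{Let $W$ be $G_{12}$ or $G_{22}$, so that $\ov B=\langle X\rangle*\langle Y\rangle$, with $X$ of order 3 and $Y$ of order 4 or 5. The automorphism $X\mapsto X^{-1}$, $Y\mapsto Y$ does not preserve $\ov P$.}

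\pf Otherwise $(XY)^2=(X^{-1}Y)^2=1$ in $\ov W$, which is $\Sym_4$ or ${\rm Alt}_5$. This gives $XY^2X^{-1}=Y^{-2}$. As $X$ has order 3, it follows that $Y^2$ is central in $\ov W$, which is false. \fin

\pf[Proof of Theorems 6.1 and 6.2] We first prove sufficiency, then necessity.

\stm{Assertion 1.}{If $W$ is admissible, then $\wh P$ is characteristic in $\wh B$.}

\pf Let $\Phi$ be an automorphism of $\wh B$. Since $\wh P$ has finite index, it suffices to show that $\Phi_{jk}(\wh P_j)\subset\wh P_k$ for all $j,k$. If $\Phi_{jk}$ is not a block, then $\mu\Phi_{jk}$ takes its values in $Z(W_k)$, whose order divides every $e_H$. If it is a block, then $W_j\simeq W_k$. This is clear in case (a), and follows from Lemma 5.1 in case (b). We conclude by Proposition 5.2.

\stm{Assertion 2.}{In cases (2) and (3) of Theorem 6.2, $P$ is characteristic in $B$.}

\pf We start with a remark on a transitive group of rank 2. Up to conjugation, an automorphism of $\langle X\rangle*\langle Y\rangle$ of class $u$ sends $X$ to $X^u$ and $Y$ to $Y^u$. So, if a lift $\f$ has exponent $\pm1+a\ell$, then $\f(\sigma)$ is conjugate to $\sigma^{\pm1}z^a$.

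In case (2), an automorphism of $B$ has exponent $\pm1$. Rank 1 is trivial. In higher rank $\ell>2$, so $a=0$ in the above remark and in Proposition 5.3. This settles rank 2 and the class $\cT$. The remaining groups are $G_{25}$ and $G_{32}$. For them $B$ is an ordinary braid group, and its automorphisms send a standard generator to a conjugate of itself or of its inverse \cite{DyGr}.

In case (3), let $\Phi$ be an automorphism of $B$. As $W_0$ is the only factor of rank 2, the component $\Phi_{00}$ is a block. All the other components are treated as in Assertion 1.

Consider the matrix of $\Phi$ on $Z(B)$. If $\Phi_{jk}$ is not a block, then it maps $B_j^{ab}$ into $\Z z_k$, so the corresponding entry is divisible by $\ell_j$. Hence, by Proposition 5.3, the determinant is congruent modulo 12 to $\pm u$, where $u$ is the exponent of $\Phi_{00}$. So $u\equiv\pm1\pmod{12}$.

The free product $\ov B_0$ is Hopfian, and it is not generated by two nontrivial commuting subgroups. So $\Phi_{00}$ induces an automorphism of it, and the remark applies. For $G_4$ we have $\ell=6$, so $a$ is even. For $G_{12}$ we have $e_H=2$. In both cases $|Z(W_0)|=2$ divides $ae_H$, so $\Phi_{00}(P_0)\subset P_0$.

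In the rest of the proof we use the fact that each of the two properties passes from $W$ to any product of some of its factors.

\stm{Assertion 3.}{If $W$ is irreducible and not transitive, and $P$ is characteristic in $B$, then $W$ satisfies (b).}

\pf Let $\lambda:B\to\Z$ be an epimorphism with $\lambda(z)=0$. Then $g\mapsto gz^{\lambda(g)}$ is an automorphism. So $|Z(W)|$ divides $e_H\lambda(\sigma)$ for every braid reflection $\sigma$ about $H$. In particular, it divides the lcm of the $e_H$.

Among $G_4,\dots,G_{37}$, this leaves only $F_4$, $G_{10}$, $G_{14}$ and $G_{26}$. For the last three, $|Z(W)|$ is $12,6,6$, and $z$ has coordinates $(2,2)$, $(4,4)$, $(3,6)$, where the second orbit has $e_H=3$. So $\lambda=\pm1$ on that orbit: a contradiction.

For $G(de,e,n)$ with $d,n\ge2$, take $\lambda=-e(n-1)$ on the coordinate hyperplanes and $\lambda=1$ on the others. Then $|Z(W)|=d\gcd(e,n)$ divides 2. It remains to exclude $G(2e,e,2)$ with $e\ge3$ odd. Here $\ov B=\langle r,s\mid(rs)^2\rangle$, where the peripheral loops $r$ and $s$ have orders $2e$ and 2 in $\ov W$. Since $\ell=2$, the exchange of $r$ and $s$ has a lift of exponent 1. This automorphism does not preserve $P$.

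\stm{Assertion 4.}{If $W$ is reducible and $P$ is characteristic in $B$, then (1) or (3) of Theorem 6.2 holds.}

\pf For $j\ne k$, multiplying the identity by a homomorphism $B_j\to Z(B_k)$ gives an automorphism. Hence
\begin{equation}\label{div}
|Z(W_k)|\text{ divides }e_H\quad\text{for all }H\in\cA_j,\ j\ne k .
\end{equation}
By Assertion 3, $e_H$ is constant on each factor. The pair $(|Z(W_j)|,e_H)$ is $(d,d)$ for the groups in (a), $(2,3)$ for $G_4$, $(10,5)$ for $G_{16}$, and $(6,3)$ for $G_{20}$ and $G_{32}$. For all the other factors, $e_H=2$.

Suppose that some factor has a center of order at least 3. By (\ref{div}), either $W$ satisfies (a), or it has factors $W_1=G(e,e,n)$, with $\gcd(e,n)=3$, and $W_2=G_4$. In the second case 6 divides $\ell_1=en(n-1)/3$. Apply Lemma 6.3 to the identity maps, with $(u_1,m_1)=(1+\ell_1,3\ell_1)$ and $(u_2,m_2)=(1,6)$. The first block is $\sigma\mapsto\sigma z^a$ with $a\equiv1\pmod3$, and it does not preserve $P_1$.

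So we can assume that all the centers have order at most 2. Then each factor is $G_4$, $G_{12}$, or one of the groups in (b). Suppose that $G(2e,e,n)$ and $G(2e',e',n)$ are factors. Lemma 6.3, applied to an isomorphism between their groups $\ov B$ and to its inverse, gives an automorphism that exchanges these two groups. So the two groups $\ov W$ have the same order, and $e=e'$.

Finally, suppose that $W_1$ is $G_4$ or $G_{12}$, and let $W_2$ be another factor. Put $m_1=12$ and $m_2=\ell_2$. For $G_4$, let $\theta_1$ be the identity and $u_1=7$. For $G_{12}$, let $\theta_1$ be as in Lemma 6.4 and $u_1=5$. In both cases, no lift of $\theta_1$ of exponent congruent to $u_1$ modulo 12 preserves $P_1$. So Lemma 6.3(2) must not apply.

If 12 does not divide $\ell_2$, then it applies with the identity and $u_2=1$. If $W_2$ has rank 2 and 12 divides $\ell_2$, then $\ov B_2$ is $\Z/3*\Z/4$ or $\Z*\Z/\ell_2$. Every unit modulo $\ell_2$ is then the class of an automorphism, and the lemma applies again. So $W_2$ has rank at least 3, and 12 divides $\ell_2$. The condition on $Z(W')$ follows from (\ref{div}).

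\pf[End of the proof of Theorems 6.1 and 6.2] Assertions 1 to 4 prove Theorem 6.2. For Theorem 6.1, it remains to show that $\wh P$ is not characteristic when $W$ is transitive and not admissible. This covers $G_4$ and $G_{12}$, hence also case (3).

Suppose that $W$ is $G_{12}$ or $G_{22}$. Lift the automorphism of Lemma 6.4, and multiply it by a homomorphism from $\wh B$ to the closure of $Z(B)$, so that its exponent becomes a unit of $\wh\Z$. This gives an automorphism of $\wh B$ that moves $\wh P$.

The other groups are $G_4$, $G_{16}$, $G_{20}$, $G_{27}$, $G_{29}$, $G_{31}$, $G_{32}$, $G_{34}$, and $G(e,e,n)$ with $\gcd(e,n)\ge3$. For each of them, choose a prime $p$ such that the $p$-part of $|Z(W)|$ does not divide $e_H$. The number $\ell$ is even except for $G_{27}$, where $p=3$. So there is $a=\pm1\in\Z_p$ such that $1+a\ell$ is a unit of $\Z_p$. View $a$ as an element of $\wh\Z$ whose other components are zero. Then $\sigma\mapsto\sigma z^a$ defines an automorphism of $\wh B$, and it sends $\sigma^{e_H}$ outside $\wh P$. \fin

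\end{document}
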